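\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\pull}{$\mathcal{PULL}$}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\title{\textbf{The Consensus Time of the Parallel Undecided-State Dynamics
with Any Number of Colors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{Undecided-State Dynamics}, a node that sees a color different from
its own drops its color, and a node with no color copies what it sees. In the
parallel \pull\ model on the complete graph with $n$ nodes, Clementi et al.\
proved that two colors lead to consensus in $O(\log n)$ rounds. For $k$ colors,
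the best known bounds are those of Cooper et al.: $O(k\log n)$ when
$k=O(\sqrt n/\log^2 n)$, and $O(\sqrt n\log^3 n)$ in general.

We determine the worst-case convergence time up to a constant factor, for every
$2\le k\le n$. With $L=\sqrt{n/\log n}$, it is $\Theta(k\log(eL/k))$ for
$k\le L$ and $\Theta(L)$ for $k\ge L$. Both bounds hold with high probability,
and the upper bound holds from every initial configuration. In particular,
$O(\sqrt{n/\log n})$ rounds suffice whatever the number of colors. The same
proof gives the same tight bound for the 3-Majority dynamics.
\end{abstract}

\section{Introduction}

In the \emph{consensus} problem, each of $n$ anonymous nodes may hold one of $k$
colors, and the nodes must all end up with the same color, chosen among those
present at the start. We consider the parallel \pull\ model on the complete
graph, also called the gossip model: in every round, all nodes simultaneously
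read the state of one random node.

The \emph{Undecided-State Dynamics} (\emph{U-Dynamics}) solves this problem with
a single extra state. A colored node that reads a different color becomes
\emph{undecided}, an undecided node copies the state it reads, and nothing else
causes a change. The rule was introduced for two colors and sequential
interactions in~\cite{AAE}. Its parallel version was studied in~\cite{BCNPS} for
configurations in which one color leads by a constant factor.

Clementi, Ghaffari, Gual\`a, Natale, Pasquale and Scornavacca~\cite{CGGNPS}
removed all assumptions on the initial configuration when $k=2$. They proved a
tight $O(\log n)$ bound and asked what happens with more colors. Cooper,
Mallmann-Trenn, Radzik, Shimizu and Shiraga~\cite{CMRSS26} recently answered up
to polylogarithmic factors. They proved that, with high
probability,\footnote{An event holds \emph{with high probability} (w.h.p.) if it
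fails with probability $O(n^{-c})$ for an absolute constant $c>0$. It holds
\emph{with overwhelming probability} (w.o.p.) if it fails with probability
$\exp(-n^{\Omega(1)})$. Logarithms are natural.} the process converges in
$O(k\log n)$ rounds if $k=O(\sqrt n/\log^2n)$, and in $O(\sqrt n\log^3n)$ rounds
for every $k$. They also gave a lower bound of
$\widetilde\Omega(\min\{k,\sqrt n\})$. This leaves open the order of the
worst-case convergence time, and the way in which it stops growing with $k$.

\subsubsection*{Our results}

We settle both questions. Let
\begin{equation}\label{eq:tau}
L=\sqrt{\frac{n}{\log n}},\qquad \kappa=\min\{k,L\},\qquad
\tau(n,k)=\kappa\log\frac{eL}{\kappa}.
\end{equation}
We prove that the U-Dynamics converges within $O(\tau(n,k))$ rounds from every
configuration with at most $k$ colors, w.h.p., and that a balanced configuration
needs $\Omega(\tau(n,k))$ rounds, w.h.p. The table compares this with earlier
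work; $\varepsilon>0$ is any constant.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Number of colors & Previous upper bound & This paper\\
\hline
$k=2$ & $O(\log n)$ \cite{CGGNPS} & $\Theta(\log n)$\\
$k\le n^{1/2-\varepsilon}$ & $O(k\log n)$ \cite{CMRSS26} & $\Theta(k\log n)$\\
$k=\sqrt n/\log^2 n$ & $O(k\log n)$ \cite{CMRSS26} & $\Theta(k\log\log n)$\\
$k\ge\sqrt{n/\log n}$ & $O(\sqrt n\log^3 n)$ \cite{CMRSS26}
  & $\Theta(\sqrt{n/\log n})$\\
\hline
\end{tabular}
\end{center}

Over all $k$, the upper bound improves by a factor of $\log^{7/2}n$, and no
further asymptotic improvement is possible.

Earlier analyses break symmetry by following a fixed pair of colors or the
$\ell_2$ norm of the configuration. When there are many colors, however,
symmetry is broken by the \emph{luckiest} one, whose fluctuation is larger than
a typical one by a factor of $\sqrt{\log n}$. We use this fact twice. While all
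colors are small, a rapidly growing convex potential detects the luckiest color
(Lemma~\ref{lem:diffusion}). When many large colors are nearly tied, a
second-moment argument shows that one of them gets ahead of most of the others
(Claim~\ref{cl:many}). Both arguments rely on a rescaling of the process that
removes the undecided nodes from the equations with no error term.

\subsubsection*{Further motivation and related work}

\noindent\textbf{On the U-Dynamics.}
In the sequential (population protocol) model, Amir et al.~\cite{Amir} proved an
upper bound of $O(kn\log n)$ interactions for $k=O(\sqrt n/\log^2n)$, and
\cite{CMRSS26} gives $\widetilde O(\min\{kn,n^{3/2}\})$ for all $k$. El-Hayek,
Els\"asser and Schmid~\cite{EES} proved a lower bound of
$\Omega\big(kn\log\frac{\sqrt n}{k\log n}\big)$ interactions for
$k=o(\sqrt n/\log n)$. Its form is close to that of our parallel lower bound.

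\smallskip\noindent\textbf{On other consensus dynamics.}
For 3-Majority, following \cite{BCNPST,BCEKMN,GL}, Shimizu and
Shiraga~\cite{SS} proved the bounds $O(k\log n)$ for $k=o(\sqrt n/\log n)$ and
$O(\sqrt n\log^2n)$ in general. D'Archivio~\cite{DA} expressed the time in terms
of the largest initial density, and his lower bound gives
$\Omega(\min\{k,L\})$ for balanced configurations. These results were extended
to $h$-Majority in~\cite{DRSSV}, again up to polylogarithmic factors. Our proof
shows that the worst-case time of 3-Majority is also $\Theta(\tau(n,k))$.

\smallskip\noindent\textbf{On the techniques.}
The proof is self-contained apart from the standard inequalities in the
Appendix, but several of its ideas come from these works. Dividing color sizes
by the number of colored nodes, and using a convex potential to grow the largest
color, are from~\cite{CMRSS26,SS}. We change the normalizer to a predictable one
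and replace their quadratic potential. Multi-round martingale concentration for
such dynamics was developed in~\cite{CMRSS25,SS}. Stages of geometrically
decreasing length appear in~\cite{GL,DA}, and a discounted gap martingale
appears in~\cite{DA}. Creating a gap by variance and amplifying it by drift goes
back to~\cite{DGMSS}. Following the gap to the current leader, and capturing
both effects with one potential as we do in Claim~\ref{cl:few}, are ideas used
in~\cite{DRSSV}.

\section{Preliminaries}\label{sec:prel}

As in~\cite{CGGNPS,CMRSS26}, each node pulls a uniformly random node among all
$n$, itself included. We assume that $n$ is large enough. The letters $c$ and
$C$ denote positive absolute constants that may change from line to line.

A \emph{configuration} is a vector $\x=(x_1,\dots,x_k)$, where $x_i$ is the
number of nodes of color $i$. There are $d=\sum_ix_i$ colored nodes and $q=n-d$
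undecided ones. The \emph{share} of $\x$ is $\max_ix_i/d$. We write $X_i$ and
$D$ for the values of $x_i$ and $d$ in the next round, and we call the resulting
Markov chain the \emph{U-Process}. A color that is absent never appears.

A node of color $i$ keeps it with probability $(x_i+q)/n$, and an undecided node
takes it with probability $x_i/n$. With $\bar x=\sum_ix_i^2/d$, this gives
\begin{equation}\label{eq:mean}
m_i:=\E X_i=\frac{x_i(x_i+2q)}{n}\le 2x_i,\qquad
m:=\E D=\frac{2dq+\sum_ix_i^2}{n}=\frac{d(\bar x+2q)}{n}.
\end{equation}

The absorbing configurations are the \emph{monochromatic} ones, where $x_i=n$
for some $i$, and the \emph{all-undecided} one. The probability of being
all-undecided after one round is
$p_\bot(\x)=(q/n)^q\prod_i((d-x_i)/n)^{x_i}$. Hence
\begin{equation}\label{eq:pbot}
p_\bot(\x)\le \Big(\frac qn\Big)^q\Big(\frac dn\Big)^d
\le\binom nq^{-1}\le\frac1n\qquad\text{if }0<q<n,
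\end{equation}
and $p_\bot(\x)\le e^{-n/k}$ if $q=0$.

Let $\eta=1/300$. We call $\x$ \emph{regular} if $m\ge\eta n$.
By~\eqref{eq:mean}, a regular configuration satisfies
\begin{equation}\label{eq:reg}
d\ge\eta n/2,\qquad \eta n\le\bar x+2q\le 2n.
\end{equation}

\begin{claim}\label{cl:regular}
If $\x$ is regular, then the next configuration is regular, w.o.p.
\end{claim}

\begin{proof}
Let $i$ be a largest color, and let $m'$ be the value of $m$ in the next
configuration. By Hoeffding's inequality, $|D-m|\le n^{2/3}$ and
$|X_i-m_i|\le n^{2/3}$, w.o.p. If $m\le3n/4$, then
$m'\ge2D(n-D)/n\ge(2\eta(1-\eta)-o(1))n$. If $m>3n/4$, then
$\sum_jx_j^2/n>n/4$, because $2dq/n\le n/2$. Thus $x_i>n/4$, $m_i>n/16$ and
$m'\ge X_i^2/n\ge(1/256-o(1))n$. In both cases $m'\ge\eta n$.
\end{proof}

\subsection{The rescaled process}\label{ssec:rescaled}

Start the U-Process at time $0$ from a regular configuration. Let $\F_t$ be its
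history up to time $t$, and let $\E_t$ and $\Var_t$ be conditional on $\F_t$.
Define
\[
Z_0=d(0),\qquad Z_{t+1}=Z_t\,\frac{m(t)}{d(t)},\qquad y_i(t)=\frac{x_i(t)}{Z_t}.
\]
The point of this definition is that $Z_{t+1}$ is already known at time $t$. Put
\[
Y=\sum_iy_i,\qquad y_*=\max_iy_i,\qquad g=\frac1Y\sum_iy_i^2\le y_* .
\]
Then $Y(0)=1$, and the share is $y_*/Y$. Let $\sigma$ be the first time at which
the configuration is not regular or $|Y-1|>1/100$. We use the rescaled process
only up to time $\sigma$. For $t<\sigma$, \eqref{eq:reg} gives
\[
Z_t=d/Y\in[\eta n/3,2n],\qquad Z_{t+1}=m/Y\in[\eta n/2,2n].
\]
Let $\bar y_i=\E_t\,y_i(t+1)=m_i/Z_{t+1}$. By~\eqref{eq:mean},
$\bar y_i=y_i(x_i+2q)/(\bar x+2q)$, which is at most $2y_i/\eta$. Since
$\bar x=Z_tg$, we obtain the exact recursion
\begin{equation}\label{eq:rec}
y_i(t+1)=\bar y_i+\delta_i(t),\qquad
\bar y_i=y_i\big(1+h(y_i-g)\big),\qquad \frac\eta6\le h\le\frac2\eta,
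\end{equation}
where $h=Z_t/(\bar x+2q)$ and $\delta_i(t)=(X_i-m_i)/Z_{t+1}$. Quantities with no
time argument are taken at time $t$. Note that $\sum_i\bar y_i=Y$ and
\begin{equation}\label{eq:diff}
\bar y_i-\bar y_j=(y_i-y_j)\big(1+h(y_i+y_j-g)\big).
\end{equation}

\begin{claim}\label{cl:noise}
Let $t<\sigma$ and $C_0=4/\eta^2$.
\begin{enumerate}
\item[(a)] If $a\in\mathbb R^k$ and $\|a\|_\infty\le\eta n/2$, then
$\E_te^{\langle a,\delta\rangle}\le\exp\big(\frac{C_0}{n}\sum_ia_i^2y_i\big)$.
\item[(b)] If $i\ne j$ and $b,b'\ge0$, then
$\E_te^{b\delta_i+b'\delta_j}\le\E_te^{b\delta_i}\,\E_te^{b'\delta_j}$.
Moreover, $\Var_t(\delta_i-\delta_j)\ge\Var_t\delta_i$.
\item[(c)] If $y_*\le\eta/4$, or if $y_*/2\le y_i\le Y/2$, then
$\Var_t\delta_i\ge cy_i/n$.
\item[(d)] If $0\le b\le\eta n/2$, then
$\log\E_te^{b\delta_i}\ge b^2\Var_t(\delta_i)/6$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\pi_{u,i}$ be the probability that node $u$ has color $i$ in the next
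round. The nodes act independently, so for real $s_1,\dots,s_k$,
\[
\E_t\,e^{\sum_is_iX_i}=\prod_u\Big(1+\sum_i\pi_{u,i}(e^{s_i}-1)\Big).
\]
For (a), take $s_i=a_i/Z_{t+1}\in[-1,1]$. The product is at most
$\exp(\sum_im_i(s_i+s_i^2))$, and
$m_is_i^2=a_i^2\bar y_i/Z_{t+1}\le C_0a_i^2y_i/n$.

The first part of (b) follows from $1+A+B\le(1+A)(1+B)$ for $A,B\ge0$. The
second holds because $X_i$ and $X_j$ have covariance
$-\sum_u\pi_{u,i}\pi_{u,j}\le0$.

For (c), the nodes of color $i$ alone contribute $x_i(x_i+q)(d-x_i)/n^2$ to the
variance of $X_i$. In both cases $d-x_i\ge d/2\ge\eta n/4$. Let
$x_*=\max_jx_j$, so that $x_*+2q\ge\eta n$ by~\eqref{eq:reg}. In the first case
$x_*\le\eta n/2$, and in the second $x_i\ge x_*/2$. Either way
$x_i+q\ge\eta n/4$, so $\Var_tX_i\ge cx_i$.

Part (d) is inequality~\eqref{eq:bern} of the Appendix.
\end{proof}

\begin{claim}\label{cl:tail}
Let $a(t)$ be $\F_t$-measurable vectors that vanish for $t\ge\sigma$. Suppose
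that $\|a(t)\|_\infty\le2$ and $\sum_t\sum_ia_i(t)^2y_i(t)\le V$ always hold,
where $V$ is deterministic. Then, for every $\xi>0$,
\[
\P\Big(\exists t:\Big|\sum_{s<t}\langle a(s),\delta(s)\rangle\Big|\ge\xi\Big)
\le2\exp\big(-cn\min\{\xi^2/V,\ \xi\}\big).
\]
The same holds conditionally on $\F_{t_0}$ for sums that start at time $t_0$.
\end{claim}

\begin{proof}
Let $\theta=\min\{n\xi/(2C_0V),\eta n/4\}$. By Claim~\ref{cl:noise}(a), for
either sign,
\[
\exp\Big(\pm\theta\sum_{s<t}\langle a(s),\delta(s)\rangle
-\frac{C_0\theta^2}{n}\sum_{s<t}\sum_ia_i(s)^2y_i(s)\Big)
\]
is a supermartingale. Ville's inequality bounds each tail by
$e^{-\theta\xi+C_0\theta^2V/n}\le e^{-\theta\xi/2}$.
\end{proof}

Since $Y(t+1)-Y(t)=\sum_i\delta_i(t)$, Claims~\ref{cl:regular}
and~\ref{cl:tail} imply that
\begin{equation}\label{eq:sigma}
\sigma>n^{3/4}\quad\text{w.o.p.}
\end{equation}

\subsection{The expected evolution of the U-Process}

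This subsection gives intuition only. Suppose that about $1/\alpha$ colors have
$y_i\approx\alpha$. By~\eqref{eq:diff}, the gap between two of them is
multiplied by $1+\Theta(\alpha)$ in each round, in expectation. It also receives
noise of variance $\Theta(\alpha/n)$. After $1/\alpha$ rounds a typical gap is
thus of order $1/\sqrt n$. If there are polynomially many colors, the largest
gap is of order $\sqrt{\log n/n}=1/L$. The drift needs about
$\alpha^{-1}\log(\alpha L)$ rounds to bring a gap from $1/L$ to $\alpha$. For
$\alpha=1/k$ this suggests~\eqref{eq:tau}. Below the scale $\alpha=1/L$, the
noise alone makes the largest color grow.

\section{Main results and the phases of the U-Process}\label{sec:main}

\begin{theorem}[Consensus]\label{thm:upper}
There are absolute constants $C,c>0$ such that the following holds for all large
$n$ and all $2\le k\le n$. From any configuration $\x$ with at most $k$ colors,
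the U-Process is absorbed within $C\tau(n,k)$ rounds with probability at least
$1-n^{-c}$. With probability at least $1-p_\bot(\x)-n^{-c}$, it is monochromatic
by that time.
\end{theorem}

The term $p_\bot(\x)$, which also appears in~\cite{CMRSS26}, cannot be avoided,
since it is the probability that all colors vanish in the first round. It is at
most $1/n$ if $0<q<n$, or if $q=0$ and $k\le n/\log n$.

\begin{theorem}[Tightness]\label{thm:lower}
Let $2\le k\le n$ and $k'=\min\{k,\lfloor n/2\rfloor\}$. Give each of $k'$
colors to $\lfloor n/(2k')\rfloor$ nodes, and leave the other nodes undecided.
With probability $1-O(1/n)$, the U-Process is not absorbed within $c\tau(n,k)$
rounds, for an absolute constant $c>0$.
\end{theorem}

By the Markov property, the first part of Theorem~\ref{thm:upper} can be
iterated: the process is absorbed within $jC\tau(n,k)$ rounds with probability
at least $1-n^{-jc}$. So the worst-case \emph{expected} absorption time is also
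$\Theta(\tau(n,k))$.

\begin{corollary}[3-Majority]\label{cor:maj}
Let $2\le k\le n$. From any configuration with at most $k$ colors, 3-Majority
reaches consensus within $O(\tau(n,k))$ rounds, w.h.p. From $k$ colors whose
sizes differ by at most one, it needs $\Omega(\tau(n,k))$ rounds, w.h.p.
\end{corollary}

\noindent\textbf{Outline of the proofs.}
We divide the configurations with $d\ge1$ into five regions. Here $\alpha$ is
the share, and $K\ge e$ is an absolute constant fixed in Lemma~\ref{lem:stage}.

\begin{center}
\begin{tabular}{|c|l|l|l|}
\hline
Region & Definition & Progress & Rounds\\
\hline
$H_1$ & not regular & becomes regular & $O(\log n)$\\
$H_2$ & regular, $\alpha<K/L$ & share reaches $K/L$ & $O(L)$\\
$H_3$ & regular, $K/L\le\alpha<n^{-1/4}$ & share reaches $1.08\alpha$
  & $O(\alpha^{-1}\log(\alpha L))$\\
$H_4$ & regular, $n^{-1/4}\le\alpha<3/4$ & share reaches $1.08\alpha$
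  & $O(\alpha^{-1}\log(\alpha L))$\\
$H_5$ & regular, $\alpha\ge3/4$ & consensus & $O(\log n)$\\
\hline
\end{tabular}
\end{center}

Section~\ref{sec:break} treats $H_1$ to $H_4$. Section~\ref{sec:conv} treats
$H_5$ and adds up the times, which decrease geometrically through $H_3$ and
$H_4$. Section~\ref{sec:tight} proves Theorem~\ref{thm:lower} and
Corollary~\ref{cor:maj}. Each lemma restarts the clock, and the rescaling, at
its own initial configuration.

\section{Symmetry breaking}\label{sec:break}

\begin{lemma}[Phase $H_1$: the start]\label{lem:start}
Let $\x\in H_1$. With probability $1-O(\log n/n)$, either the U-Process is
all-undecided after the first round, or it reaches a regular configuration
within $O(\log n)$ rounds.
\end{lemma}

\begin{proof}
Call a configuration \emph{sparse} if $1\le d\le n/20$. Since $m<\eta n$, the
configuration after one round is sparse or all-undecided, w.o.p.

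In a sparse configuration, $m\ge2dq/n\ge1.9d$. As $D$ is a sum of independent
indicators,
\[
\E\frac1{D+1}=\int_0^1\E z^D\,dz\le\int_0^1e^{-1.9d(1-z)}\,dz
=\frac{1-e^{-1.9d}}{1.9d}\le\frac{0.9}{d+1}.
\]
The last inequality is checked directly for $d=1$, and follows from
$d+1\le1.5d$ for $d\ge2$. Hence the process stays sparse for $t$ further rounds
with probability at most $(n+1)\,0.9^t$. This is at most $1/n$ for some
$t=O(\log n)$.

In each sparse round, $D=0$ has probability at most $1/n$ by~\eqref{eq:pbot}.
Also $D\le n/5$ w.o.p., because $m\le n/10$. So, with probability
$1-O(\log n/n)$, the first non-sparse configuration has $n/20<d\le n/5$. It is
then regular, since $m\ge2dq/n\ge\eta n$.
\end{proof}

\subsection{Small colors: growth by noise}

The potential in the next proof solves $y\varphi''=\beta\varphi$. It is a
modified Bessel function, and a classical eigenfunction of Feller's branching
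diffusion, which approximates the size of a small color.

\begin{lemma}[Phase $H_2$]\label{lem:diffusion}
From any configuration in $H_2$, the U-Process reaches a regular configuration
of share at least $K/L$ within $O(L)$ rounds, w.h.p.
\end{lemma}

\begin{proof}
Let $\mu=K/L$ and $\beta=\log^2n/(1600\mu)$. Define
\[
\varphi(y)=\sum_{j\ge1}\frac{\beta^{j-1}y^j}{j!\,(j-1)!}\qquad(0\le y\le4\mu),
\]
and continue $\varphi$ along its tangent line for $y>4\mu$. The function
$\varphi$ is convex. Comparing coefficients shows that, on $[0,4\mu]$,
\begin{equation}\label{eq:phi}
y\varphi''=\beta\varphi,\qquad 0\le\varphi'''\le\beta\varphi'',\qquad
1\le\varphi'(y)=\sum_{j\ge0}\frac{(\beta y)^j}{(j!)^2}
\le e^{2\sqrt{\beta y}}\le n^{1/10}.
\end{equation}
So $\Phi=\sum_i\varphi(y_i)$ satisfies $Y\le\Phi\le n^{1/10}Y$. Let $\nu$ be the
minimum of $\sigma$ and the first time at which $y_*\ge2\mu$. Fix $t<\nu$. Then
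$\bar y_i\le\frac32y_i\le3\mu$ for all $i$.

\emph{The drift does not decrease $\Phi$.} By convexity and the identity
$\sum_iy_i(y_i-g)=0$,
\[
\sum_i\varphi(\bar y_i)-\Phi\ge h\sum_i\varphi'(y_i)\,y_i(y_i-g)
=h\sum_i\big(\varphi'(y_i)-\varphi'(g)\big)y_i(y_i-g)\ge0 .
\]

\emph{The noise increases $\Phi$.} We have $1/\beta\le\mu$. By~\eqref{eq:phi},
$\varphi''\ge\varphi''(\bar y_i)/e$ at all nonnegative points within distance
$1/\beta$ of $\bar y_i$. Therefore
\[
\varphi(\bar y_i+\delta_i)\ge\varphi(\bar y_i)+\varphi'(\bar y_i)\delta_i
+\tfrac16\varphi''(\bar y_i)\big(\delta_i^2-\beta^2\delta_i^4\big).
\]
This is Taylor's theorem if $|\delta_i|\le1/\beta$. Otherwise the last term is
nonpositive and convexity suffices. Next,
$\E_t\delta_i^2\le\bar y_i/Z_{t+1}=O(\mu/n)$, so \eqref{eq:bern} gives
\[
\beta^2\,\E_t\delta_i^4\le\beta^2\big(3\E_t\delta_i^2+Z_{t+1}^{-2}\big)
\E_t\delta_i^2=o(1)\,\E_t\delta_i^2 .
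\]
By Claim~\ref{cl:noise}(c), $\E_t\delta_i^2\ge c\bar y_i/n$. Hence
\[
\E_t\,\varphi(y_i(t+1))\ge\varphi(\bar y_i)+\frac cn\,\bar y_i\varphi''(\bar y_i)
=(1+\rho)\varphi(\bar y_i),\qquad
\rho:=\frac{c\beta}n=\Theta\Big(\frac{\log n}{L}\Big).
\]
Together with the previous step, this gives $\E_t\Phi(t+1)\ge(1+\rho)\Phi(t)$.

\emph{Concentration.} Let $T=\lceil\rho^{-1}\log n\rceil=O(L)$, so that
$(1+\rho)^T\ge\sqrt n$. Put
\[
W=\sum_{t<T\wedge\nu}(1+\rho)^{-(t+1)}\big(\Phi(t+1)-\E_t\Phi(t+1)\big).
\]
Changing the pull of one node changes $\Phi(t+1)$ by at most
$2n^{1/10}/Z_{t+1}$. By the Efron--Stein inequality,
$\Var_t\Phi(t+1)=O(n^{-4/5})$. Martingale increments are orthogonal, so
$\E W^2=O(Tn^{-4/5})=O(n^{-3/10})$. On the event $\{\nu>T\}$,
\[
1+W\le\Phi(0)+W\le(1+\rho)^{-T}\Phi(T)\le1.01\,n^{-2/5}\le\tfrac12 .
\]
Chebyshev's inequality gives $\P(\nu>T)=O(n^{-3/10})$. By~\eqref{eq:sigma},
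w.h.p.\ $\nu\le T<\sigma$. At time $\nu$ the configuration is then regular and
has share at least $2\mu/1.01$.
\end{proof}

\subsection{Large colors: growth by drift}

Fix an initial configuration in $H_3\cup H_4$ with share $\alpha$, so that
$y_*(0)=\alpha$. In this subsection, $\nu$ is the minimum of $\sigma$ and the
first time at which $y_*\notin[0.9\alpha,1.1\alpha]$. Let
\[
T_1=\lceil C_1\alpha^{-1}\log(\alpha L)\rceil,\qquad
T=\lceil C_2\alpha^{-1}\log(\alpha L)\rceil,\qquad r=\eta\alpha/30 .
\]
We will choose $C_1$ first, then $C_2>C_1$, and $K$ last. No other constant in
this subsection depends on these three.

Let $\ell(t)$ be the largest color at time $t$, with ties broken by index. Let
$G_j=y_*-y_j\ge0$ be the gap of color $j$. For $t<\nu$, \eqref{eq:rec}
and~\eqref{eq:diff} give
\begin{align}
y_*(t+1)&\ge y_*+hy_*(y_*-g)+\delta_{\ell},\qquad
y_*-g=\frac1Y\sum_jy_jG_j\ge0,\label{eq:leader}\\
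G_j(t+1)&\ge(1+hy_j)G_j+\delta_{\ell}-\delta_j.\label{eq:gap}
\end{align}
Color $j$ is \emph{beaten} at time $t$ if $G_j(s)\ge\alpha/4$ for some
$s\le t$. Otherwise it is a \emph{contender}. A contender at a time $t<\nu$ has
$y_j>0.65\alpha$.

Let $\Q$ be the event that, for all $0\le t_1\le t_2\le T\wedge\nu$ and all $j$,
\[
\Big|\sum_{s=t_1}^{t_2-1}\delta_j(s)\Big|\le\frac\alpha{100}
\qquad\text{and}\qquad
\Big|\sum_{s=t_1}^{t_2-1}\delta_{\ell(s)}(s)\Big|\le\frac\alpha{100}.
\]
Claim~\ref{cl:tail}, with $\xi=\alpha/200$ and $V=1.1\alpha T$, gives
\begin{equation}\label{eq:quiet}
\P(\Q\text{ fails})\le2(n+1)e^{-cn\alpha/T}
\le2(n+1)\exp\Big(-\frac{c\,(\alpha L)^2}{C_2\log(\alpha L)}\log n\Big).
\end{equation}

We first show that a small gap is amplified.

\begin{claim}\label{cl:amplify}
Fix a color $j$, a time $t_0$ and $0<\Delta\le\alpha$. Let
$t_1=t_0+\lceil2r^{-1}\log(\alpha/\Delta)\rceil$. Condition on a history
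$\F_{t_0}$ with $t_0<\nu$ and $G_j(t_0)\ge\Delta$. With probability at least
$1-2e^{-cn\Delta^2}$, either $\nu\le t_1$ or $j$ is beaten at time $t_1$.
\end{claim}

\begin{proof}
While $t<\nu$ and $j$ is a contender, we have $hy_j\ge r$. If this is so
throughout $[t_0,t_1]$, then \eqref{eq:gap} yields
\[
\frac{G_j(t_1)}{(1+r)^{t_1-t_0}}\ge\Delta+\sum_{t_0\le s<t_1\wedge\nu}
\frac{\delta_{\ell(s)}(s)-\delta_j(s)}{(1+r)^{s+1-t_0}} .
\]
Claim~\ref{cl:tail} applies to this sum with $V=2.2\alpha/r=O(1)$. So the sum is
at least $-\Delta/2$ with probability at least $1-2e^{-cn\Delta^2}$. In that
case $G_j(t_1)\ge\frac\Delta2(1+r)^{t_1-t_0}\ge\alpha/2$, which is impossible
for a contender.
\end{proof}

The next claim is the main step. It creates a gap of order $1/L$ in only
$O(1/\alpha)$ rounds. It cannot do so for every color, but a constant fraction
of the colors will be enough.

\begin{claim}[Many contenders]\label{cl:many}
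Let $\alpha<n^{-1/4}$ and let $C_1$ be large enough. With high probability, the
following three events do not all occur: $\Q$ holds, $\nu>T_1$, and there are
more than $1/(2\alpha)$ contenders at time $T_1$.
\end{claim}

\begin{proof}
Let $J$ be the set of contenders at time $0$, and let
$N=\lfloor1/(4\alpha)\rfloor\ge n^{1/4}/5$. Each $j\in J$ has
$y_j(0)>3\alpha/4$, so $|J|\le4/(3\alpha)\le7N$. If $|J|\le2N$ there is nothing
to prove. Otherwise, let $I\subset J$ consist of $N$ largest colors at time $0$.
Let $T_0=\lfloor\eta/(20\alpha)\rfloor$.

\emph{A noiseless reference color.} For $t<T_0\wedge\nu$, define
\[
z(0)=\min_{i\in I}y_i(0),\qquad z(t+1)=z(t)\big(1+h(z(t)-g)\big).
\]
While $0\le z\le2\alpha$, we have $|h(z-g)|\le4\alpha/\eta$. By induction,
$0\le z\le e^{1/5}\alpha$ up to time $T_0\wedge\nu$. For each color $i$, put
$\lambda_i=1+h(y_i+z-g)$ and $\Pi_i(t)=\prod_{s<t}\lambda_i(s)$. Then
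$|\lambda_i-1|\le7\alpha/\eta$, so $\Pi_i(t)\in[1/2,2]$ for
$t\le T_0\wedge\nu$. Also, $\Pi_i(s+1)$ is $\F_s$-measurable. As
in~\eqref{eq:diff}, $y_i(t+1)-z(t+1)=\lambda_i(y_i-z)+\delta_i$. Hence, on
$\{\nu>T_0\}$,
\begin{equation}\label{eq:ref}
y_i(T_0)-z(T_0)=\Pi_i(T_0)\big(y_i(0)-z(0)+M_i\big),\qquad
M_i:=\sum_{s<T_0\wedge\nu}\frac{\delta_i(s)}{\Pi_i(s+1)} .
\end{equation}

\emph{Some color of $I$ gets ahead of the reference.} Let
$\theta=\sqrt{n\log n/(8C_0)}$. For $i\in I$, define
\[
\Lambda_i=\sum_{s<T_0\wedge\nu}\log\E_s\,e^{\theta\delta_i(s)/\Pi_i(s+1)}\ge0,
\qquad R_i=e^{\theta M_i-\Lambda_i}.
\]
Conditioning one round at a time gives $\E R_i=1$. In the same way,
Claim~\ref{cl:noise}(b) gives $\E R_iR_{i'}\le1$ for $i\ne i'$, and
Claim~\ref{cl:noise}(a) gives
\[
\E R_i^2\le\E e^{2\theta M_i}
\le\exp\Big(T_0\cdot\frac{C_0}{n}(4\theta)^2\cdot1.1\alpha\Big)
\le e^{C_0\theta^2/n}=n^{1/8}.
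\]
The average of the $R_i$ over $I$ therefore has mean $1$ and variance at most
$n^{1/8}/N$. By Chebyshev's inequality, with probability $1-O(n^{-1/8})$ some
$i\in I$ has $R_i\ge1/2$.

On $\Q\cap\{\nu>T_0\}$, \eqref{eq:rec} shows that every $i\in I$ and $s\le T_0$
satisfy
\[
y_i(s)\ge\frac{3\alpha}4-T_0\cdot\frac2\eta(1.1\alpha)^2-\frac\alpha{100}
\ge\frac\alpha2 .
\]
Moreover $y_*(s)\le1.1\alpha\le\eta/4$. So Claim~\ref{cl:noise}(c,d) gives
$\Lambda_i\ge cT_0\theta^2\alpha/n\ge c\theta^2/n$, which tends to infinity.
Thus $R_i\ge1/2$ implies
\[
M_i\ge(\Lambda_i-\log2)/\theta\ge c\theta/n\ge4\Delta,
\]
where $\Delta=c_1/L$ for a suitable absolute constant $c_1\in(0,1]$. Since
$y_i(0)\ge z(0)$, \eqref{eq:ref} then gives $y_*(T_0)\ge z(T_0)+2\Delta$.

\emph{Most other contenders are beaten.} Fix $j\in J\setminus I$.
Claim~\ref{cl:tail} with $V=1$ gives
$\P(M_j\ge\Delta/2)\le2e^{-cn\Delta^2}=2n^{-cc_1^2}$. If $M_j<\Delta/2$ and
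$\nu>T_0$, then $y_j(T_0)\le z(T_0)+\Delta$, by~\eqref{eq:ref} and
$y_j(0)\le z(0)$. So, outside an event of probability $n^{-\Omega(1)}$, we have
$G_j(T_0)\ge\Delta$ on $\Q\cap\{\nu>T_0\}$.

Now apply Claim~\ref{cl:amplify} with $t_0=T_0$. Since $\alpha L\ge e$, we have
$\log(\alpha/\Delta)=O(\log(\alpha L))$, so $t_1\le T_1$ if $C_1$ is large. We
conclude that
\[
\P\big(\Q,\ \nu>T_1,\ j\text{ is a contender at time }T_1\big)
\le n^{-\Omega(1)} .
\]
By Markov's inequality, this event occurs for more than $N$ colors of
$J\setminus I$ with probability at most $7n^{-\Omega(1)}$. Otherwise, on
$\Q\cap\{\nu>T_1\}$ there are at most $|I|+N\le1/(2\alpha)$ contenders at time
$T_1$.
\end{proof}

In $H_4$ we have $\log(\alpha L)=\Theta(\log n)$, which leaves enough time to
separate every pair of colors.

\begin{claim}[Few contenders]\label{cl:few}
Let $\alpha\ge n^{-1/4}$ and let $C_1$ be large enough. With probability at
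least $1-1/n$, either $\nu\le T_1$ or there is at most one contender at time
$T_1$.
\end{claim}

\begin{proof}
Fix $i\ne j$. Let $\nu'$ be the minimum of $\nu$ and the first time at which $i$
or $j$ is beaten. For a small constant $\varepsilon\in(0,1]$, put
\[
v=\varepsilon\sqrt n\,(y_i-y_j),\qquad\psi(v)=\frac1{1+v^2}.
\]
Let $t<\nu'$. By~\eqref{eq:diff}, $v(t+1)=w+\zeta$, where
\[
w=\lambda v,\qquad\lambda=1+h(y_i+y_j-g)\ge1+0.2\alpha h\ge1+r,\qquad
\zeta=\varepsilon\sqrt n\,(\delta_i-\delta_j).
\]
The smaller of $y_i,y_j$ lies in $[y_*/2,Y/2]$, so Claim~\ref{cl:noise}(b,c)
gives $\E_t\zeta^2\ge c\varepsilon^2\alpha$. Claim~\ref{cl:noise}(a), with
$a_i=-a_j=\pm\sqrt{n/\alpha}$ and the other coordinates zero, gives
$\E_te^{|\zeta|/(\varepsilon\sqrt\alpha)}\le C$. Hence
\[
\E_t\zeta^2\le C\varepsilon^2\alpha,\qquad
\E_t\big[|\zeta|^3(1+\zeta^2)\big]\le C\varepsilon^3\alpha .
\]
We have $|\psi'''|\le12\psi$, and $\psi(w+s)\le2(1+s^2)\psi(w)$ for all real
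$s$. Since $\E_t\zeta=0$, Taylor's theorem gives
\[
\E_t\,\psi(w+\zeta)\le\psi(w)\Big(1+\frac{3w^2-1}{(1+w^2)^2}\,\E_t\zeta^2
+C\varepsilon^3\alpha\Big).
\]
If $|w|\le1/2$, the fraction is at most $-4/25$, and $\psi(w)\le\psi(v)$. The
right-hand side is then at most
$(1-c\varepsilon^2\alpha+C\varepsilon^3\alpha)\psi(v)$. If $|w|>1/2$, the
fraction is at most $1$, and
\[
\frac{\psi(w)}{\psi(v)}=1-(1-\lambda^{-2})\frac{w^2}{1+w^2}\le1-\frac r{10}.
\]
The right-hand side is then at most $(1-r/10)(1+C\varepsilon^2\alpha)\psi(v)$.
Fixing $\varepsilon$ small enough, we get in both cases
$\E_t\psi(v(t+1))\le(1-c\alpha)\psi(v(t))$.

Before time $\nu'$ we have $\psi(v)\ge1/(n+1)$. Therefore
$\P(\nu'>T_1)\le(n+1)(1-c\alpha)^{T_1}$. As $\log(\alpha L)\ge\frac15\log n$,
this is at most $n^{-3}$ for $C_1$ large. A union bound over the pairs completes
the proof.
\end{proof}

\begin{lemma}[Phases $H_3$ and $H_4$]\label{lem:stage}
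There is an absolute constant $K\ge e$ with the following property. From any
configuration in $H_3\cup H_4$ with share $\alpha$, the U-Process reaches a
regular configuration of share at least $1.08\alpha$ within
$O(\alpha^{-1}\log(\alpha L))$ rounds, w.h.p.
\end{lemma}

\begin{proof}
Fix $C_1$ as in Claims~\ref{cl:many} and~\ref{cl:few}. Let $C_2=C_1+50/\eta+1$,
so that $T-T_1\ge50/(\eta\alpha)$. Since $\alpha L\ge K$, we can fix $K$ so
large that \eqref{eq:quiet} is at most $1/n$. Also $T=O(L)$, so
\eqref{eq:sigma} applies. Thus, w.h.p., $\Q$ holds, $\sigma>T$, and the
conclusion of Claim~\ref{cl:many} or Claim~\ref{cl:few} holds. Assume all this.

Suppose that $\nu>T$, and let $T_1\le t<T$. The contenders at time $t$ have
total $y$-value at most $0.55$ in the case of Claim~\ref{cl:many}, and at most
$1.1\alpha\le0.825$ in the case of Claim~\ref{cl:few}. By~\eqref{eq:gap} and
$\Q$, each beaten color has $G_j(t)\ge\alpha/4-\alpha/50\ge\alpha/5$. Hence
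\[
y_*-g=\frac1Y\sum_jy_jG_j\ge\frac\alpha5\Big(1-\frac{0.825}{0.99}\Big)
=\frac\alpha{30},\qquad hy_*(y_*-g)\ge\frac{\eta\alpha^2}{200}.
\]
Summing~\eqref{eq:leader} from $T_1$ to $T$ gives
$y_*(T)\ge0.9\alpha+0.25\alpha-0.01\alpha>1.1\alpha$. This contradicts $\nu>T$.

So $\nu\le T<\sigma$. By~\eqref{eq:leader} and $\Q$, $y_*(\nu)\ge0.99\alpha$,
and therefore $y_*(\nu)>1.1\alpha$. At time $\nu$ the configuration is regular,
and its share is at least $1.1\alpha/1.01\ge1.08\alpha$.
\end{proof}

\section{Convergence to a single color}\label{sec:conv}

\begin{lemma}[Phase $H_5$]\label{lem:end}
From any configuration in $H_5$, the U-Process becomes monochromatic within
$O(\log n)$ rounds, w.h.p.
\end{lemma}

\begin{proof}
Say $y_1(0)\ge3/4$. Let $T=\lceil80\eta^{-1}\log n\rceil$, and let $\nu$ be the
minimum of $\sigma$ and the first time at which $y_1<0.7$. Before time $\nu$,
color $1$ is the largest, so $\bar y_1\ge y_1$. By Claim~\ref{cl:tail}
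and~\eqref{eq:sigma}, $\nu>T$ w.o.p.

For $t<\nu$ and $i\ne1$, we have $y_i\le0.31$ and $g\ge0.49/1.01\ge0.48$. By
\eqref{eq:rec}, $\bar y_i\le(1-\eta/40)y_i$. Thus $B=\sum_{i\ne1}y_i$ satisfies
\[
\E\big[B(T)\mathbf 1_{\{\nu>T\}}\big]\le(1-\eta/40)^T\le n^{-2}.
\]
On $\{\nu>T\}$, $B(T)$ is either $0$ or at least $1/(2n)$. So, with probability
$1-O(1/n)$, only color $1$ is present at time $T$, and $d\ge\eta n/2$.

From then on $d$ never decreases. The expected number of undecided nodes after
one round is $q^2/n\le(1-\eta/2)q$. By Markov's inequality, none is left after
$O(\log n)$ further rounds, with probability at least $1-1/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The function $u\mapsto u\log(eL/u)$ is increasing on $(0,L]$. In particular
$\tau(n,k)=\Omega(\log n)$ and $\kappa\le\tau(n,k)\le L$.

By Lemma~\ref{lem:start}, w.h.p.\ the process either is all-undecided after the
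first round or reaches a regular configuration within $O(\log n)$ rounds. The
first alternative has probability $p_\bot(\x)$. Consider the second. The share
is always at least $1/k$. If it is less than $K/L$, then $k>L/K$, and
Lemma~\ref{lem:diffusion} raises it to $K/L$ within $O(L)=O(\tau(n,k))$ rounds.
In either case we reach a regular configuration of share at least
$\max\{1/k,K/L\}\ge1/\kappa$.

Now apply Lemma~\ref{lem:stage} repeatedly, using the strong Markov property,
until the share is at least $3/4$. Application number $j=0,1,\dots$ starts from
a share $\alpha$ with $1/\alpha\le1.08^{-j}\kappa$. So there are $O(\log n)$
applications. By the monotonicity above, their total length is at most
\[
C\sum_{j\ge0}1.08^{-j}\kappa\Big(\log\frac{eL}\kappa+j\log1.08\Big)
=O(\tau(n,k)).
\]
Lemma~\ref{lem:end} adds $O(\log n)$ rounds. Each of the $O(\log n)$ steps fails
with probability $O(n^{-c})$, and a union bound concludes the proof.
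\end{proof}

\section{On the tightness of Theorem~\ref{thm:upper}}\label{sec:tight}

\begin{lemma}\label{lem:lower}
Start from a regular configuration with $k\ge2$ colors and share at most
$1/k+1/n$. With probability $1-O(1/n)$, the U-Process is not absorbed within
$c\tau(n,k)$ rounds.
\end{lemma}

\begin{proof}
For a large constant $K'\ge e$, let
\[
\gamma=\max\Big\{\frac1k,\frac{K'}L\Big\}\le\frac12,\qquad
T=\Big\lfloor\frac{\eta\log(\gamma L)}{6\gamma}\Big\rfloor\le L,\qquad
z_i=y_i-\frac Yk .
\]
Let $\nu$ be the minimum of $\sigma$ and the first time at which
$\max_iz_i>\gamma/4$. For $t<\nu$ the configuration is regular and
$y_i\le1.26\gamma<Y$ for all $i$, so the process is not absorbed.

By the Cauchy--Schwarz inequality, $g\ge Y/k$. Hence, for $t<\nu$,
\eqref{eq:rec} gives
\[
z_i(t+1)\le(1+hy_i)z_i+\langle a^{(i)},\delta\rangle,\qquad
a^{(i)}_j=\mathbf 1_{\{j=i\}}-\frac1k .
\]
Put $\Pi_i(t)=\prod_{s<t}(1+h(s)y_i(s))$. For $t\le T\wedge\nu$, we have
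$1\le\Pi_i(t)\le e^{3\gamma T/\eta}\le\sqrt{\gamma L}$ and
\[
z_i(t)\le\Pi_i(t)\Big(\frac1n+M_i(t)\Big),\qquad
M_i(t):=\sum_{s<t}\frac{\langle a^{(i)},\delta(s)\rangle}{\Pi_i(s+1)} .
\]
Before time $\nu$, $\sum_j(a^{(i)}_j)^2y_j\le y_i+Y/k^2\le2\gamma$. So
Claim~\ref{cl:tail} applies with $V=\log(\gamma L)\ge2\gamma T$ and
$\xi=\frac18\sqrt{\gamma/L}$. Here
\[
\frac{n\xi^2}{V}=\frac{\gamma L}{64\log(\gamma L)}\log n,\qquad
n\xi\ge\frac{\sqrt n}8 .
\]
For $K'$ large, it follows that with probability $1-O(1/n)$ we have
$M_i(t)\le\xi$ for all $i$ and all $t\le T\wedge\nu$. Then
$z_i(t)\le2\xi\sqrt{\gamma L}=\gamma/4$ at all these times. Together
with~\eqref{eq:sigma}, this shows that $\nu>T$ with probability $1-O(1/n)$.

If $k\le L/K'$, then $T+1\ge\frac\eta6k\log(L/k)\ge\frac\eta{12}\tau(n,k)$.
Otherwise $T+1\ge\eta L/(6K')\ge c\tau(n,k)$. Since $\tau(n,k)=\Omega(\log n)$,
in both cases $T=\Omega(\tau(n,k))$.
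\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The initial configuration has $n/4\le d\le n/2$. So $m\ge2dq/n\ge3n/8$, and it
is regular. Its share is $1/k'$, and $\tau(n,k')=\tau(n,k)$. Apply
Lemma~\ref{lem:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:maj}]
In 3-Majority there are no undecided nodes. Each node samples three nodes and
takes their majority color, breaking ties at random. Put $y_i=x_i/n$ and
$g=\sum_iy_i^2$. Each node independently takes color $i$ with probability
$\bar y_i=y_i(1+y_i-g)\le2y_i$. So \eqref{eq:rec} holds with $Z_t=n$ and
$Y=h=1$. Declare every configuration regular, so that $\sigma=\infty$.

The proofs of Claim~\ref{cl:noise}(a,b,d) and Claim~\ref{cl:tail} are unchanged.
Under either hypothesis of Claim~\ref{cl:noise}(c), we have
$y_i/2\le\bar y_i\le3/4$, so
$\Var_t\delta_i=\bar y_i(1-\bar y_i)/n\ge y_i/(8n)$.
Lemmas~\ref{lem:diffusion}, \ref{lem:stage}, \ref{lem:end} and~\ref{lem:lower}
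use only these facts and the independence of the nodes. The one exception is the
last paragraph in the proof of Lemma~\ref{lem:end}, which is not needed here;
neither is Lemma~\ref{lem:start}. The upper bound now follows as in
Theorem~\ref{thm:upper}, and the lower bound follows from Lemma~\ref{lem:lower}.
\end{proof}

\section{Conclusions}

The worst-case convergence time of the parallel U-Dynamics, and of 3-Majority,
is $\Theta(\tau(n,k))$ for every number of colors. It grows like $k\log n$ for
small $k$, loses its logarithmic factor as $k$ approaches $\sqrt{n/\log n}$, and
stays of order $\sqrt{n/\log n}$ from there on.

We made no attempt to optimize the constants, and the leading constant remains
open. We also expect that $\Theta(n\,\tau(n,k))$ interactions is the right bound
in the population protocol model, but we have not proved this.

\begin{thebibliography}{99}
\small
\bibitem{Amir} T.~Amir, J.~Aspnes, P.~Berenbrink, F.~Biermeier, C.~Hahn,
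D.~Kaaser, J.~Lazarsfeld. Fast convergence of $k$-opinion undecided state
dynamics in the population protocol model. PODC 2023.

\bibitem{AAE} D.~Angluin, J.~Aspnes, D.~Eisenstat. A simple population protocol
for fast robust approximate majority. DISC 2007.

\bibitem{BCNPS} L.~Becchetti, A.~Clementi, E.~Natale, F.~Pasquale,
R.~Silvestri. Plurality consensus in the gossip model. SODA 2015.

\bibitem{BCNPST} L.~Becchetti, A.~Clementi, E.~Natale, F.~Pasquale,
R.~Silvestri, L.~Trevisan. Simple dynamics for plurality consensus.
\emph{Distributed Computing}, 2017.

\bibitem{BCEKMN} P.~Berenbrink, A.~Clementi, R.~Els\"asser, P.~Kling,
F.~Mallmann-Trenn, E.~Natale. Ignore or comply? On breaking symmetry in
consensus. PODC 2017.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, P.~Massart. \emph{Concentration
Inequalities}. Oxford University Press, 2013.

\bibitem{CGGNPS} A.~Clementi, M.~Ghaffari, L.~Gual\`a, E.~Natale, F.~Pasquale,
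G.~Scornavacca. A tight analysis of the parallel undecided-state dynamics with
two colors. MFCS 2018. arXiv:1707.05135.

\bibitem{CMRSS25} C.~Cooper, F.~Mallmann-Trenn, T.~Radzik, N.~Shimizu,
T.~Shiraga. Asynchronous 3-Majority dynamics with many opinions. SODA 2025.
arXiv:2410.11172.

\bibitem{CMRSS26} C.~Cooper, F.~Mallmann-Trenn, T.~Radzik, N.~Shimizu,
T.~Shiraga. Undecided state dynamics with many opinions. PODC 2026, 77--87.
arXiv:2603.02636.

\bibitem{DRSSV} F.~d'Amore, J.~Rybicki, N.~Shimizu, T.~Shiraga, R.~Vacus.
Nearly-optimal time-sample trade-off in consensus dynamics. arXiv:2610.40562,
2026.

\bibitem{DA} N.~D'Archivio. Consensus time in 3-Majority and 2-Choices is
determined by the maximum initial opinion density. arXiv:2606.11778, 2026.

\bibitem{DGMSS} B.~Doerr, L.~A.~Goldberg, L.~Minder, T.~Sauerwald,
C.~Scheideler. Stabilizing consensus with the power of two choices. SPAA 2011.

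\bibitem{EES} A.~El-Hayek, R.~Els\"asser, S.~Schmid. An almost tight lower bound
for plurality consensus with undecided state dynamics in the population protocol
model. PODC 2025. arXiv:2505.02765.

\bibitem{GL} M.~Ghaffari, J.~Lengler. Nearly-tight analysis for 2-Choice and
3-Majority consensus dynamics. PODC 2018. arXiv:1705.05583.

\bibitem{SS} N.~Shimizu, T.~Shiraga. 3-Majority and 2-Choices with many
opinions. PODC 2025. arXiv:2503.02426.
\end{thebibliography}

\appendix
\section{Useful inequalities}

\subsection{Sums of independent indicators}
Let $X$ be a sum of $n$ independent indicators, with variance $v$. Hoeffding's
inequality~\cite{BLM} states that $\P(|X-\E X|\ge\xi)\le2e^{-2\xi^2/n}$.
Moreover, for $0\le s\le1$,
\begin{equation}\label{eq:bern}
\E(X-\E X)^4\le3v^2+v,\qquad\log\E e^{s(X-\E X)}\ge s^2v/6 .
\end{equation}
The first bound follows by expanding the fourth power. For the second, the
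logarithmic moment generating function of a centered indicator with parameter
$\pi$ vanishes at $0$, and so does its derivative. On $[0,1]$ its second
derivative is $\pi(1-\pi)e^s/(1-\pi+\pi e^s)^2\ge\pi(1-\pi)/e$. Integrate twice
and sum over the indicators.

\subsection{Efron--Stein inequality}
Let $F$ be a function of $n$ independent random variables. If changing one of
them changes $F$ by at most $b$, then $\Var F\le nb^2/2$; see~\cite{BLM}.

\subsection{Ville's inequality}
If $(S_t)_{t\ge0}$ is a nonnegative supermartingale with $S_0=1$, then
$\P(\exists t:S_t\ge b)\le1/b$ for every $b>0$.

\end{document}
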